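# Magnetic point sources without rotational symmetry in three dimensional Brans-Dicke gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study static magnetic point sources in three dimensional (3D) Brans-Dicke–Maxwell theory with $\Lambda<0$ and $\omega>-1$, assuming no spatial symmetry. We prove that a complete solution has at most one source, whatever its behavior at infinity. We then prove that a complete, asymptotically locally anti-de Sitter solution exists for every smooth profile of the lapse at infinity, every central magnetic field and every deficit angle. None of these data need be small. The solutions of Dias and Lemos are exactly those with constant profile. For $\omega=-1+1/m$ and zero deficit, our solutions give smooth inhomogeneous magnetic solitons of Einstein-Maxwell theory in $m+3$ dimensions.

## I. INTRODUCTION

A point mass in 3D Einstein gravity produces a cone [2]. When $\Lambda=0$, any number of such masses can remain at rest [3]. Deser and Jackiw [4] treated $\Lambda\neq0$, and the magnetic source in an anti-de Sitter (AdS) background was found in [5]. Rotationally symmetric magnetic solutions with a dilaton were studied in [6]. Dias and Lemos [1] obtained the static and rotating magnetic point sources of Brans-Dicke–Maxwell theory. For $\omega>-1$ their spacetimes are horizonless, asymptotically AdS and complete. The higher dimensional counterparts are the AdS soliton [7] and its magnetic versions, which have since been studied in detail [8]. All these magnetic solutions are rotationally symmetric.

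Less is known without that symmetry. In vacuum, the AdS soliton is unique under suitable hypotheses when the conformal boundary is flat [9,10]. The large-data existence theory of Anderson, Chruściel and Delay [10] concerns vacuum solutions whose boundary has positive scalar curvature, which excludes tori. Marolf and Wien [11] deformed the AdS soliton in a derivative expansion. Li and Liu [12] have constructed conformally Kähler Einstein 4-manifolds with cusps and large boundary data. The closest results with matter are those of Chruściel, Delay and Klinger [13]. They construct infinite dimensional families of Einstein-Maxwell-dilaton solutions in four or more dimensions, for small data near a nondegenerate vacuum metric. We know of no existence theorem for these solitons with a strong magnetic field or a large deformation of the boundary.

In this paper we drop rotational symmetry from the problem of [1] and answer two questions.

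1. *Can several sources be in static equilibrium?* They cannot, under any boundary conditions (Result I).
2. *Which boundary data can a single source have?* All smooth static data, for any central field and any deficit angle (Result II).

Both answers rest on a sharp gradient bound, which makes the lapse of the Einstein frame a convex function. The method for this bound is the weighted Bochner technique, applied to static metrics by Case, Reiris and Chen [14]. Degree theory was applied to Einstein boundary problems by Anderson, and recently to closed conical Einstein 4-manifolds with torus symmetry by Broder and Lafuente [15]. Our boundary estimate is of Payne's $P$-function type [16].

Section II gives the field equations. Section III proves Result I and recovers the symmetric solutions. Section IV proves Result II and discusses geodesics. Section V adds spin and gives the higher dimensional interpretation. Section VI concludes.

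## II. FIELD EQUATIONS OF BRANS-DICKE–MAXWELL THEORY

The action is

$$I=\frac1{2\pi}\int d^3x\sqrt{-\mathbf g}\,e^{-2\phi}\left[R-4\omega(\partial\phi)^2+\Gamma-F_{\mu\nu}F^{\mu\nu}\right],\qquad \Gamma\equiv-2\Lambda. \tag{1}$$

With these signs the Maxwell energy is positive and $\Lambda<0$ corresponds to AdS. They are the signs under which the metrics of [1] are solutions, up to the normalization of constants. We take $\omega\ge-1$ and

$$ds^2=-V^2dt^2+g,\qquad F=B\,dA. \tag{2}$$

Here $g$ is a metric on a connected oriented surface $\Sigma$, with area form $dA$ and Gauss curvature $K$. The fields $V>0$, $B$ and $\phi$ are functions on $\Sigma$. Define

$$\gamma=\frac1{\omega+2}\in(0,1],\qquad \rho=e^\sigma=Ve^{-2\phi},\qquad u=\sqrt\gamma\,[\ln V+2(\omega+1)\phi],\qquad \hat g=\rho^\gamma g. \tag{3}$$

Thus $\rho$ is the lapse of the Einstein frame, and

$$\ln V=(1-\gamma)\sigma+\sqrt\gamma\,u,\qquad -2\phi=\gamma\sigma-\sqrt\gamma\,u.$$

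Insert $R=2K-2\Delta V/V$ in (1) and write $F=\hat B\,d\hat A$. Up to a divergence, the Lagrangian becomes

$$\left[\rho\,(2\hat K-|\hat\nabla u|^2)+\Gamma\rho^{1-\gamma}-2\rho^{1+\gamma}\hat B^2\right]d\hat A. \tag{4}$$

The equations not obtained by varying (4) are odd under $t\to-t$ and hold identically.

The Maxwell equation gives $B=q/\rho$ with $q$ constant. If $q\ne0$, nothing is lost by omitting a static electric field $E$, because the mixed Einstein equations read $BE=0$. With

$$U(\rho)=\Gamma\rho^{1-\gamma}+2q^2\rho^{-1-\gamma},$$

the remaining equations are

$$\hat\nabla\cdot(\rho\hat\nabla u)=0,\qquad \hat\Delta\rho=U,\qquad 2\hat K=|\hat\nabla u|^2-\frac{dU}{d\rho}, \tag{5}$$

$$\hat\nabla^2\rho+\rho\,du\otimes du=\tfrac12\left(U+\rho|\hat\nabla u|^2\right)\hat g. \tag{6}$$

The trace of (6) is the second equation in (5).

We also need these equations in the metric $g$. Put $N=|\nabla\sigma|^2$ and $\Delta_\sigma=\Delta+\nabla\sigma\cdot\nabla$. Then

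$$\Delta_\sigma u=0,\qquad \Delta_\sigma\sigma=\Gamma+2B^2, \tag{7}$$

$$\nabla^2\sigma+(1-\gamma)\,d\sigma\otimes d\sigma+du\otimes du=\tfrac12\left(\Gamma+2B^2-\gamma N+|\nabla u|^2\right)g, \tag{8}$$

$$2K=|\nabla u|^2-\gamma N+(2\gamma-1)\Gamma+2(1+2\gamma)B^2. \tag{9}$$

Combining (8) and (9) gives

$$Kg-\nabla^2\sigma=(1-\gamma)\,d\sigma\otimes d\sigma+du\otimes du+\left[2\gamma B^2-(1-\gamma)\Gamma\right]g. \tag{10}$$

Constant shifts of $u$ are symmetries. So are constant shifts of $\sigma$, provided $q$ is rescaled to keep $B$ fixed.

## III. GENERAL STATIC SOLUTION. ANALYSIS OF ITS STRUCTURE

### A. Point sources

A *source* is an isolated point with a local complex coordinate $z$ in which

$$g=|z|^{2\nu-2}e^{2\lambda}|dz|^2,\qquad 0<\nu<1,$$

where $\lambda$, $\ln V$ and $\phi$ are continuous at $z=0$. Its deficit angle is $2\pi(1-\nu)$. The fields are smooth and satisfy (5) and (6) away from the sources. A solution is *complete* if $(\Sigma,g)$, sources included, is a complete metric space.

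**Result I.** *Let $\omega\ge-1$ and $\Lambda\le0$, with $\Lambda$ and $q$ not both zero. A complete solution has at most one source. If it has one, then $\Sigma$ is a plane, and $\rho$ tends to infinity at infinity and has no critical point away from the source. If in addition $u$ tends to a constant at infinity, or $\omega=-1$, or $\Lambda=0$, then the solution is rotationally symmetric and is given by (15) below.*

We first determine the behavior near a source. A subscript $0$ will refer to the flat metric $|dz|^2$. We use standard linear elliptic theory [17], including the removability of point singularities of bounded solutions.

By (5), $\Delta_0\rho=O(|z|^{2\nu-2})$. Hence for every $\beta<\min(2\nu,1)$, the function $\rho$ is of class $C^\beta$ and $|\nabla_0\rho|=O(|z|^{\beta-1})$. The first equation in (5) then gives $u\in C^{1,\beta}$, and the third shows that $\lambda$ has the same regularity as $\rho$. Choosing $\beta>\nu$, we find

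$$|\nabla\rho|\to0,\qquad|\nabla u|\to0\qquad\text{at every source.} \tag{11}$$

We also use the elementary fact that a shortest curve has no source in its interior, since the cone angle is less than $2\pi$.

### B. The gradient bound

The Bochner formula for $\Delta_\sigma u=0$ is

$$\tfrac12\Delta_\sigma|\nabla u|^2=|\nabla^2u|^2+(Kg-\nabla^2\sigma)(\nabla u,\nabla u)\ \ge\ |\nabla u|^2\left[|\nabla u|^2-(1-\gamma)\Gamma\right], \tag{12}$$

where the inequality follows from (10).

Let $\xi$ be the distance from a regular point. Along a shortest geodesic from that point, the Riccati equation and (10) give

$$\partial_\xi\Delta_\sigma\xi\le-(\Delta\xi)^2-(1-\gamma)(\partial_\xi\sigma)^2+(1-\gamma)\Gamma\le(1-\gamma)\left[\Gamma-\frac{(\Delta_\sigma\xi)^2}{2-\gamma}\right].$$

So $\Delta_\sigma\xi$ is bounded above outside a small ball.

Take $\eta=\zeta(\xi/a)^2$, where $\zeta$ is smooth and nonincreasing, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For large $a$,

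$$\Delta_\sigma\eta-2|\nabla\eta|^2/\eta\ge-C/a.$$

By completeness, $\eta|\nabla u|^2$ attains its maximum. By (11), a positive maximum is not at a source. Calabi's device of moving the base point along the geodesic [18] lets us treat $\xi$ as smooth there. At the maximum, (12) gives $\eta|\nabla u|^2\le(1-\gamma)\Gamma+C/a$. Letting $a\to\infty$, we obtain

$$|\nabla u|^2\le(1-\gamma)\Gamma\qquad\text{on }\Sigma. \tag{13}$$

The bound is sharp. Equality holds for the solution $g=dy_1^2+dy_2^2$, $\sigma=\sqrt\Gamma\,y_1$, $u=\sqrt{(1-\gamma)\Gamma}\,y_2$, $q=0$.

### C. The number of sources

Equations (6) and (13) give

$$\hat\nabla^2\rho\ \ge\ \tfrac12\rho\left(\Gamma+2B^2-|\nabla u|^2\right)g\ \ge\ \tfrac12\rho\left(\gamma\Gamma+2B^2\right)g>0. \tag{14}$$

Thus $\rho$ is strictly convex along the geodesics of $\hat g$.

Let $P$ be a source, and let $a_*$ be the supremum of the radii of the compact closed $\hat g$-balls about $P$. Every point of the open ball of radius $a_*$ is joined to $P$ by a shortest $\hat g$-geodesic. Along it, $\rho$ is strictly convex and has zero initial slope by (11). Therefore $\rho\ge\rho(P)$ on this ball, and so $\hat g\ge\rho(P)^\gamma g$ there.

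If $a_*$ were finite, the ball would be bounded for the complete metric $g$. Its closure would be compact, and so would a slightly larger ball. Hence $a_*=\infty$.

Every point other than $P$ is therefore the end of a geodesic on which $\rho$ has positive final slope. It is not a critical point of $\rho$, and by (11) it is not a source. By (14), the slope at unit distance from $P$ has a positive lower bound, so $\rho\to\infty$ at infinity. The gradient flow identifies $\Sigma\setminus\{P\}$ with the product of a level circle and a line, so $\Sigma$ is a plane.

The same argument applies if $P$ is a smooth critical point of $\rho$. We regard this as the case $\nu=1$.

The hypotheses on $\Lambda$ and $q$ are needed. For $\Lambda=q=0$ there are the many-source solutions of [3]. For $\Lambda=q^2>0$, the choice $\rho=1$, $u=0$ solves (5) and (6) on any surface of constant curvature $2q^2$ with conical points.

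### D. The rotationally symmetric solutions

If $u$ tends to a constant at infinity, it is constant by the maximum principle. If $\omega=-1$ or $\Lambda=0$, it is constant by (13). In each case (6) becomes $\hat\nabla^2\rho=\frac12U\hat g$. We normalize $\rho(P)=1$ and integrate along the gradient lines of $\rho$:

$$\hat g=\frac{d\rho^2}{f(\rho)}+\frac{4\nu^2}{U(1)^2}f(\rho)\,d\theta^2,\qquad f(\rho)=\int_1^\rho U, \tag{15}$$

where $\theta$ has period $2\pi$. This completes the proof of Result I. There are two cases with $\Lambda<0$.

**(i) Theories with $\omega>-1$.** Put

$$p=\frac1{1-\gamma}=\frac{\omega+2}{\omega+1}>1,$$

and choose the unit of length so that $\Gamma=p(p+1)$. With $\rho=r^p$ and $u=0$, we get $e^{-2\phi}=r^{p-1}$ and

$$ds^2=-r^2dt^2+\frac{dr^2}{\mathcal F}+\frac{4\nu^2\mathcal F}{\mathcal F_{,r}(1)^2}\,d\theta^2,\qquad \mathcal F=r^2-r^{1-p}+\frac{2q^2}{p(p-1)}\left(r^{1-p}-r^{2-2p}\right). \tag{16}$$

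This is the static solution of Dias and Lemos.

**(ii) The theory with $\omega=-1$.** Here $V$ is constant and $f=\Gamma(\rho-1)+2q^2(1-1/\rho)$. The solution is a magnetized cigar, which the gauge $V\propto r$ of [1] cannot describe. By Result I it has no complete nonsymmetric deformations. Thus the result of the next section does not extend to $\omega=-1$.

## IV. STATIC SOLUTIONS WITH ARBITRARY BOUNDARY PROFILE

From now on $\omega>-1$ and $\Gamma=p(p+1)$, so that $(1-\gamma)\Gamma=p+1$. We write $z=re^{i\theta}$ on the unit disk $D$, and set

$$x=e^{-\sigma/p},\qquad \bar g=x^2g.$$

**Result II.** *Let $h$ be a smooth $2\pi$-periodic function, let $q\in\mathbb R$, and let $0<\nu\le1$. There is a complete solution on $D$ with the following properties.*

*(a) At the origin $\rho=1$ and $B=q$. The origin is a source with deficit $2\pi(1-\nu)$ if $\nu<1$, and is the smooth minimum of $\rho$ if $\nu=1$. The solution is smooth elsewhere.*

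*(b) The fields $x$, $u$ and $\bar g$ extend continuously to $\partial D$. There $x=0$, $\bar g$ is nondegenerate, and $u=h(2\pi\bar l/L)$, where $\bar l$ is $\bar g$-arclength and $L$ is the total length.*

*(c) The curvature of spacetime approaches that of unit AdS$_3$, with error $O(x)$.*

By (3), the data induced at infinity are

$$x^2ds^2\to-e^{2\sqrt\gamma\,h}dt^2+d\bar l^{\,2},\qquad x^{p-1}e^{-2\phi}\to e^{-\sqrt\gamma\,h}. \tag{17}$$

A shift of $\sigma$ changes $L$ to any desired value without changing $B$. Any smooth static boundary metric and boundary dilaton can be brought to the form (17) by changing the defining function $x$. So Result II covers all such data.

If $h$ is not constant, the solution has no rotational symmetry. Otherwise $u$ would be a function of $\rho$. The flux of $\rho\nabla u$ through each level circle vanishes, so $u$ would be constant.

### A. The truncated problem

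Fix $\nu_0>0$, and let $\nu_0\le\nu<1$, $0\le\tau\le1$ and $S\ge3$. A *truncated solution* is a solution of (5) and (6) on $\bar D$ with these properties:

- It is smooth on $\bar D\setminus\{0\}$. At $0$ it has a source of parameter $\nu$, in the coordinate $z$, and $\sigma(0)=0$.
- On $\partial D$ it satisfies $\sigma=S$, $\partial_r\sigma>0$ and $u=\tau h(2\pi l/\ell)$. Here $l$ is $g$-arclength measured from $z=1$, and $\ell$ is the total length.

We call it *admissible* if $|\nabla u|^2\le p+1$ on $\partial D$.

Below, $c$ and $C$ are positive constants that depend only on $\omega$, $q$, $\nu_0$ and $\|h\|_{C^2}$. The notation $X\asymp Y$ means $cY\le X\le CY$. "Large $S$" means larger than such a constant.

### B. Estimates for admissible solutions

**(i) The level curves.** The maximum principle gives $|u|\le\max|h|$. By (11) and (12), it also gives $|\nabla u|^2\le p+1$ throughout $D$. Hence (14) holds and $\partial D$ is strictly $\hat g$-convex. Shortest curves from the origin therefore stay in the interior, and the argument of Section III C applies. So $\sigma$ increases from $0$ to $S$ along gradient lines issuing from the source, and its level sets are circles.

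Let $n=\nabla\sigma/\sqrt N$, and let $e$ be the unit tangent to these circles. Write

$$u_\perp=n(u),\qquad u_\parallel=e(u),\qquad \delta=u_\parallel^2-u_\perp^2.$$

A prime will denote $d/d\sigma$ along the gradient lines. Let $H$ be the line element of the circles, transported along those lines. The $nn$ and $ee$ components of (8) are

$$N'=\Gamma+2B^2-(2-\gamma)N+\delta,\qquad (\ln H)'=\frac{\Gamma+2B^2-\gamma N-\delta}{2N}. \tag{18}$$

We have $|\delta|\le(1-\gamma)\Gamma$, $B=qe^{-\sigma}$, $1<2-\gamma<2$, and $N\to0$ at the source. Integrating the first equation and substituting in the second gives

$$N\asymp\min(\sigma,1),\qquad N\le\Gamma+Ce^{-\sigma},\qquad(\ln H)'\ge\frac{\gamma(\Gamma-N)}{2N}\ge-Ce^{-\sigma}. \tag{19}$$

Let $\ell(s)$ be the length of the circle $\sigma=s$, and let $\mathcal A(s)$ be the area that it encloses. By (19), $\ell(s_1)\le C\ell(s_2)$ whenever $s_1\le s_2$. Since $dA=N^{-1/2}dl\,d\sigma$, it follows that

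$$\int_{\sigma<s}e^{-\sigma}dA\le C\ell(s),\qquad\qquad \mathcal A(s)\le C\sqrt s\,\ell(s)\quad\text{for }s\le1. \tag{20}$$

**(ii) Growth of the circles.** Apply the Gauss-Bonnet theorem to $\hat g$ on the region $\sigma\le s$. By (5) and (6),

$$4\pi\nu+(p+1)\mathcal A(s)=\int_{\sigma<s}\left[|\nabla u|^2+2(1+\gamma)B^2\right]dA+\oint_{\sigma=s}\frac{\Gamma+2B^2-\delta}{\sqrt N}\,dl. \tag{21}$$

For $s\le1$, the right side is at least $c\,\ell(s)/\sqrt s$ and the left side is at most $4\pi+C\sqrt s\,\ell(s)$. So $\ell(s_0)\le C$ for a fixed small $s_0$. Beyond $s_0$, the quantity $(\ln H)'$ is bounded. Hence $\ell(s)\le Ce^{Cs}$.

For a lower bound, use the identity

$$\nabla\cdot\left(u\nabla u+\tfrac12u^2\nabla\sigma\right)=|\nabla u|^2+\tfrac12u^2\Delta\sigma,$$

which follows from (7). By (19), $\Delta\sigma=\Gamma+2B^2-N\ge-Ce^{-\sigma}$. Integrating the identity and using (20), we find

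$$\int_{\sigma<s}|\nabla u|^2dA\le C\ell(s).$$

For $s\ge1$, the whole right side of (21) is therefore at most $C\ell(s)$. The term $4\pi\nu$ gives $\ell(s)\ge c$, and so $\mathcal A(s)\ge c(s-1)$. A second use of (21) then gives

$$cs\le\ell(s)\le Ce^{Cs},\qquad1\le s\le S. \tag{22}$$

**(iii) The gradient at the boundary.** Put $w=|\nabla u|/x$. Where $\nabla u\ne0$, use an orthonormal frame whose first vector is along $\nabla u$, and let $\chi=\ln|\nabla u|$. The Hessian of $u$ has components

$$u_{1j}=|\nabla u|\,\chi_j,\qquad u_{22}=-|\nabla u|(\sigma_1+\chi_1).$$

The equality in (12), together with (10), becomes

$$\Delta_\sigma\chi-2\sigma_1\chi_1=|\nabla u|^2+2\gamma B^2-(1-\gamma)\Gamma+(2-\gamma)\sigma_1^2.$$

Since $\ln w=\chi+(1-\gamma)\sigma$, equation (7) gives

$$\Delta_\sigma\ln w-2\sigma_1(\ln w)_1=|\nabla u|^2+2B^2+\gamma\sigma_1^2>0. \tag{23}$$

So $w$ attains its maximum on $\partial D$. Let $a$ be the value of $|\nabla u|$ at the maximum point.

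Suppose that $u_\perp\ne0$ there. The tangential derivative of $w$ vanishes, so $u_\perp u_{ne}=-u_\parallel u_{ee}$. We also have

$$u_{nn}=-u_{ee}-\sqrt N\,u_\perp,\qquad u_{ee}=\partial_l^2u+\sqrt N\,(\ln H)'\,u_\perp.$$

The condition $n(w)\ge0$ then reads

$$\frac{u_\perp^2}{a^2}\le\frac1p-(\ln H)'-\frac{\partial_l^2u}{\sqrt N\,u_\perp}\le\frac1p+Ce^{-S}+C\,\frac{|\partial_l^2u|}{|u_\perp|}. \tag{24}$$

Fix $\vartheta\in(1/p,1)$, which is possible because $p>1$. There are two cases.

- If $u_\perp^2\le\vartheta a^2$, which includes $u_\perp=0$, then $a\le C|\partial_lu|$.
- Otherwise, for large $S$, (24) gives $a\le C|u_\perp|\le C|\partial_l^2u|$.

In both cases the boundary condition and (22) yield

$$a\le\frac C{\ell(S)}\le\frac CS<1. \tag{25}$$

In particular, the inequality defining admissibility is strict.

**(iv) Bounds independent of $S$.** Let $s_*=\max(1,S+p\ln a)$, so that $s_*\le S$, and put $y=\sigma-s_*$. The maximum principle for $w$ gives $|\nabla u|\le e^{-y/p}$ throughout $D$. The first equation in (18) can be written as

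$$(N-p^2)'=-(1+1/p)(N-p^2)+2B^2+\delta.$$

Since $1+1/p>2/p$, we obtain for $y\ge0$

$$N=p^2+O(e^{-2y/p}),\qquad(\ln H)'=\frac1p+O(e^{-2y/p}),\qquad\ell(\sigma)\asymp\ell(s_*)\,e^{y/p}.$$

If $s_*>1$, then $e^{(S-s_*)/p}=1/a$. Equations (22) and (25) then give

$$cs_*\le\ell(s_*)\le Ca\,\ell(S)\le C.$$

Hence $s_*\le C$ in every case, and $\ell(s_*)\asymp1$ by (22). We conclude that

$$|\nabla u|\le Cx,\qquad|N-p^2|\le Cx^2\qquad\text{on }D, \tag{26}$$

$$(\ln H)'=\frac1p+O(x^2),\qquad\ell(\sigma)\asymp\frac1x\qquad\text{for }\sigma\ge1. \tag{27}$$

**(v) The conformal factor.** Write $\bar g=|z|^{2\nu-2}e^{2\bar\lambda}|dz|^2$. From (7) and (9),

$$2x^2\bar K=|\nabla u|^2+6B^2-\left(1+\tfrac1p\right)(N-p^2),$$

$$p\,x\,\bar\Delta x=\left(1+\tfrac1p\right)(N-p^2)-2B^2,\qquad|\bar\nabla x|^2=N/p^2.$$

By (26), $\bar K$ and $\bar\Delta x$ are bounded. By (27), $\partial D$ has $\bar g$-length $L\asymp1$ and bounded geodesic curvature $\bar k$.

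For a large fixed $\kappa$, we have $\bar\Delta e^{-\kappa x}\ge c$ on all of $D\setminus\{0\}$. Indeed, $\bar\Delta x\le-c$ where $N\le p^2/2$, and the term $\kappa^2|\bar\nabla x|^2$ dominates elsewhere. On the collar $\sigma\ge2$, where $N\ge c$, the function $e^{\kappa x}$ is also subharmonic.

Now consider the positive harmonic function $G=-\ln|z|$. We use the Cheng-Yau estimate [18]. It bounds $|\nabla\ln G|$ at the center of a ball, on which $G$ is positive and harmonic, in terms of the radius and a lower curvature bound. Balls of a fixed radius about points of the circle $\sigma=2$ lie in $1<\sigma<3$, where $K$ is bounded. The circle has bounded length. So $G\asymp m$ on it, for some number $m>0$.

Let $\epsilon=e^{-S/p}$. On the collar we bound $G$ below by a multiple of $e^{\kappa x}-e^{\kappa\epsilon}$ and above by a multiple of $e^{-\kappa\epsilon}-e^{-\kappa x}$. This gives $G\asymp m(x-\epsilon)$ there. On $\partial D$ it follows that $e^{-\bar\lambda}=|\bar\nabla G|\asymp m$. Since $\oint e^{\bar\lambda}d\theta=L\asymp1$, we get $m\asymp1$. Thus $\bar\lambda$ is bounded on $\partial D$, and

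$$x-\epsilon\asymp-\ln|z|\qquad\text{for }\sigma\ge2. \tag{28}$$

Because $\bar\Delta\bar\lambda=-\bar K$, the function $\bar\lambda+Ce^{-\kappa x}$ is subharmonic and $\bar\lambda-Ce^{-\kappa x}$ is superharmonic. Hence $|\bar\lambda|\le C$ on $D$. It follows that $\Delta_0\bar\lambda=O(|z|^{2\nu-2})$, that the Neumann datum $\partial_r\bar\lambda=\bar ke^{\bar\lambda}-\nu$ is bounded, and that $|\nabla_0x|+|\nabla_0u|\le C|z|^{\nu-1}$. Fix $\beta=\nu_0/4$. The Neumann representation formula for $\bar\lambda$, and integration of the gradient bounds, give

$$\|\bar\lambda\|_{C^{2\beta}(\bar D)}+\|x\|_{C^{2\beta}(\bar D)}+\|u\|_{C^{2\beta}(\bar D)}\le C. \tag{29}$$

### C. Existence of truncated solutions

We use the following form of the Leray-Schauder theorem [19]. Let $X$ be a Banach space, and let $\mathcal O\subset[0,1]\times X$ be bounded and relatively open. Let $(\tau,\mu)\mapsto T_\tau\mu\in X$ be continuous and compact on $\bar{\mathcal O}$, with no fixed point in $\bar{\mathcal O}\setminus\mathcal O$. Suppose that $T_0$ has exactly one fixed point, that it is differentiable there, and that $1-dT_0$ is injective. Then $T_1$ has a fixed point.

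**(i) The map.** Fix $\nu<1$ and a large $S$, and take $X=C^\beta(\bar D)/\mathbb R$. Given $\mu\in X$, we solve three linear problems.

First, solve

$$\Delta_0\rho=b\,|z|^{2\nu-2}e^{2\mu},\qquad\rho|_{\partial D}=e^S,\qquad\rho(0)=1.$$

The last condition fixes the constant $b>0$, and $\rho_r>0$ on $\partial D$ by Hopf's lemma. We restrict to those $\mu$ for which $\rho\ge1/2$. We define $\hat g=e^{2\Omega}|dz|^2$ by

$$\Omega=(\nu-1)\ln|z|+\hat\lambda,\qquad U(\rho)\,e^{2\hat\lambda}=b\,e^{2\mu}.$$

Then $\hat\Delta\rho=U$.

Second, solve $\nabla_0\cdot(\rho\nabla_0u)=0$ with $u=\tau h(2\pi l/\ell)$ on $\partial D$. The arclength is that of $g=\rho^{-\gamma}\hat g$.

Third, solve

$$2\Delta_0\tilde\lambda=\frac{dU}{d\rho}\,e^{2\Omega}-|\nabla_0u|^2,\qquad\partial_\theta(\tilde\lambda-\ln\rho_r)=\frac{\rho\,u_ru_\theta}{\rho_r}-b_1\quad\text{on }\partial D. \tag{30}$$

The constant $b_1$ is chosen so that the right side of the boundary condition has zero mean. This determines $\tilde\lambda$ up to a constant. Set

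$$T_\tau\mu=\tilde\lambda+\tfrac12\ln U(\rho).$$

By linear elliptic theory, $\rho$ is $C^{2\beta}$ on $\bar D$ and $C^{2,\beta}$ near $\partial D$, while $u\in C^{1,\beta}(\bar D)$. The Dirichlet data of $\tilde\lambda$ are therefore $C^{1,\beta}$, and $T_\tau\mu\in C^{2\beta}(\bar D)$. These bounds are uniform for bounded $\mu$, and all the solutions depend continuously on $(\tau,\mu)$. So $T$ is continuous and compact.

**(ii) Fixed points are truncated solutions.** At a fixed point, $\tilde\lambda-\hat\lambda$ is constant, so all of (5) holds. Repeating the elliptic estimates shows that the fields are smooth on $\bar D\setminus\{0\}$. It remains to prove the trace-free part of (6), which is

$$Q\equiv\rho_{zz}-2\Omega_z\rho_z+\rho u_z^2=0.$$

In complex notation, (5) reads

$$4\rho_{z\bar z}=Ue^{2\Omega},\qquad8\Omega_{z\bar z}=\frac{dU}{d\rho}e^{2\Omega}-4u_zu_{\bar z},\qquad2\rho u_{z\bar z}=-\rho_zu_{\bar z}-\rho_{\bar z}u_z.$$

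Substitution gives $\partial_{\bar z}Q=0$.

At the origin, scaled Schauder estimates give $|z\rho_z|+|z^2\rho_{zz}|\to0$, while $z\Omega_z$ and $u_z$ are bounded. So $z^2Q$ is holomorphic in $D$ and vanishes at $0$. On $\partial D$, (30) gives

$$-2\,\mathrm{Im}(z^2Q)=\rho_{r\theta}-\hat\lambda_\theta\rho_r+\rho u_ru_\theta=b_1\rho_r.$$

The left side has zero mean and $\rho_r>0$, so $b_1=0$. Thus $z^2Q$ is real on $\partial D$. It is therefore constant, and hence zero.

**(iii) No fixed point reaches the boundary.** Define $\mathcal O$ by

$$\|\mu\|_X<M,\qquad\min\rho>\tfrac12,\qquad\max_{\partial D}|\nabla u|^2<p+1.$$

A fixed point in $\bar{\mathcal O}$ is an admissible truncated solution. It has $\rho\ge1$, and it satisfies the third inequality strictly by (25). Also, $e^{2\mu}$ is a constant multiple of $U(\rho)\rho^\gamma x^{-2}e^{2\bar\lambda}$, with $\epsilon\le x\le1$. So (29) bounds $\|\mu\|_X$ in terms of $S$ and the data. Choosing $M$ larger than this bound excludes fixed points in $\bar{\mathcal O}\setminus\mathcal O$.

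**(iv) The case $\tau=0$.** Now $u=0$, and $Q=0$ says that $Y=e^{-2\Omega}\rho_{\bar z}$ is holomorphic. By Section III A, $Y=O(|z|^{1-2\nu+\beta'})$ for every $\beta'<\min(2\nu,1)$. Since $\nu<1$, the exponent can be taken positive, so $Y(0)=0$.

Because $\rho_\theta=0$ on $\partial D$, the holomorphic function $Y/z$ is real there. It is therefore a real constant $b_2$. This means that

$$\rho_\theta=0,\qquad r\rho_r=2b_2\,r^2e^{2\Omega}.$$

Comparing with $(r\partial_r)^2\rho=Ur^2e^{2\Omega}$ as $r\to0$ gives $2b_2=U(1)/(2\nu)$. One integration then gives

$$r\rho_r=\frac{2\nu}{U(1)}f(\rho),\qquad\rho|_{r=1}=e^S. \tag{31}$$

This problem has a unique solution. It is (15), written in the coordinate $z$, and it is indeed a fixed point.

The map $T_0$ is differentiable, being composed of linear solution operators and smooth algebraic operations. Suppose that $dT_0\,\dot\mu=\dot\mu$ at the fixed point, where a dot denotes a first variation. Then $\dot\rho$ and $\dot\Omega$ solve the linearized equations, and $\dot\rho$ vanishes at $0$ and on $\partial D$.

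The preceding steps apply to these variations. The function $z^2\dot Q$ is holomorphic, vanishes at $0$, and has imaginary part $-\dot b_1\rho_r/2$ on $\partial D$. So $\dot Q=0$. Then $\dot Y/z$ is a real constant, so $\dot\rho$ and $\dot\Omega$ are radial. The limit $r\to0$ gives $\dot b_2=0$, and we reach the linearization of (31):

$$r\dot\rho_r=\frac{2\nu}{U(1)}U(\rho)\,\dot\rho,\qquad\dot\rho|_{r=1}=0.$$

Hence $\dot\rho=0$. So $\dot\mu$ is constant, which is zero in $X$.

All the hypotheses of the Leray-Schauder theorem hold. An admissible truncated solution with $\tau=1$ therefore exists for every large $S$.

### D. Removing the cutoff

Take such solutions with $S_j\to\infty$. If $\nu<1$, put $\nu_j=\nu$. If $\nu=1$, let $\nu_j\uparrow1$ with $\nu_j\ge1/2$. The constants in Section IV B are uniform along the sequence.

By (29), a subsequence of $(\bar\lambda,x,u)$ converges uniformly on $\bar D$. By (28), the limit has $x>0$ in $D$ and $x\asymp1-|z|$ near $\partial D$. Interior estimates for (5) make the convergence smooth on compact subsets of $D\setminus\{0\}$. The limit therefore solves (5) and (6), and it satisfies (26).

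At the origin, $\bar\lambda$, $x$ and $u$ are continuous, and $x$ takes its maximum value $1$. If $\nu=1$, the singularity is removable and the solution is smooth. This proves (a). Uniform convergence of $u$, and of the arclength $\bar l=\int e^{\bar\lambda}d\theta$, proves (b). The metric $g$ is complete because $|\nabla\sigma|$ is bounded and $\sigma\to\infty$ at $\partial D$.

For (c), recall that the curvature of (2) is determined by $K$ and $\nabla^2V/V$. Equations (9) and (26) give $K=-1+O(x^2)$.

Near $\partial D$, rescale the coordinate disk of radius $(1-|z|)/2$ about a point to unit size. There $g$ is uniformly equivalent to the flat metric, $K$ and $\nabla^2\sigma$ are bounded, and $u$ has oscillation $O(x)$. Schauder estimates for (7) give $|\nabla^2u|=O(x)$. With $\ln V=\sigma/p+\sqrt\gamma\,u$, equations (8) and (26) yield

$$\frac{\nabla^2V}V=\frac{\Gamma-\gamma p^2}{2p}\,g+O(x)=g+O(x).$$

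These are the values for unit AdS$_3$. The proof of Result II is complete.

### E. Geodesic structure

Along a geodesic, $\mathcal E=V^2\,dt/d\varsigma$ is conserved, where $\varsigma$ is an affine parameter. The projection of the geodesic to $\Sigma$ has squared speed

$$\frac{\mathcal E^2}{V^2}-\varepsilon,$$

with $\varepsilon=1,0,-1$ for timelike, null and spacelike geodesics respectively.

Since $\rho\ge1$ and $u$ is bounded, $V$ has a positive lower bound. There is thus no horizon, and both the speed and $dt/d\varsigma$ are bounded. As $g$ is complete, a geodesic stays in a compact set for finite $\varsigma$. It can end only by striking the source.

For $\nu=1$ the spacetime is therefore smooth and geodesically complete. For $\nu<1$ it is complete in the same sense as the solutions of [1]. Timelike geodesics remain in the compact region $V\le|\mathcal E|$.

## V. ROTATING SOURCES AND HIGHER DIMENSIONAL INTERPRETATION

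The rotating solutions of [1] are locally static. A circuit around the source is accompanied by a shift in time. The same construction applies here. We replace $dt$ in (2) by $dt+\varpi$, where the 1-form $\varpi$ is closed away from the sources. The local field equations do not change.

Result I therefore also excludes equilibria of several spinning sources of this kind. Taking $\varpi=j\,d\theta$ gives a spinning version of each solution in Result II. For $j\neq0$, small circles around the source are closed timelike curves.

Now let $\omega=-1+1/m$, with $m$ a positive integer. Then (1) is the reduction of Einstein-Maxwell theory in $m+3$ dimensions on the metric

$$-V^2dt^2+g+e^{-4\phi/m}\left(dy_1^2+\dots+dy_m^2\right).$$

Result II with $\nu=1$ gives a smooth, horizonless, geodesically complete magnetic soliton with conformal boundary

$$-a_1(\varphi)^2dt^2+d\varphi^2+a_2(\varphi)^2\left(dy_1^2+\dots+dy_m^2\right).$$

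The functions $a_1$ and $a_2$ are arbitrary smooth positive periodic functions, and the central field is arbitrary. To put this metric in the form given by (17), multiply it by $(a_1a_2^m)^{-2/(m+1)}$. Completeness follows as in Section IV E, since $e^{-2\phi}$ also has a positive lower bound. Constant $a_1/a_2$ gives the solitons of [7,8].

For $\nu<1$ the source lifts to a cosmic string or brane. The case $\omega=0$ of Result I then says that, within this class of 4D metrics, two parallel strings cannot be at rest along the magnetic field.

## VI. CONCLUSIONS

For $\omega>-1$, we have placed the magnetic point sources of Dias and Lemos in a family that depends on an arbitrary function. Every smooth static boundary profile is realized, for every central field and every deficit angle. The original solutions are the only members with constant profile. No choice of boundary conditions can hold two sources in static equilibrium, because the Einstein frame lapse is convex and each source must sit at its minimum.

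We have not proved uniqueness for a nonconstant profile. We have obtained a continuous conformal extension, but not a full asymptotic expansion. Our arguments do not cover $\omega<-1$, sources with an excess angle, or stationary solutions that are not locally static.
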